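\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1\end{smallmatrix}\right]}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\Red}{{\boldsymbol{\mathcal R}}_\Sigma}
\newcommand{\AP}{{\bf AIP}_{\cH(K_S)}}
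\newcommand{\APS}{{\bf AIP}_{\cS(\cU,\cY)}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\half}{\frac12}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Isometric parametrization in de Branges-Rovnyak spaces]
{Isometric parametrization for abstract interpolation in vector-valued de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and ter Horst described the solutions of a norm constrained
interpolation problem in a vector-valued de Branges-Rovnyak space by a formula
$f=\Gamma\wt\bx+Gh$, with $h$ taken from a second de Branges-Rovnyak space
$\cH(K_\cE)$. Under an extra condition on the data they showed that $\cE$ is unique and
that $h\mapsto Gh$ is isometric. We prove that both conclusions always hold, and that the
Stein equation required of the data can be dropped as well. We also determine all fibers
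of the underlying Redheffer transform, and give necessary and sufficient conditions for
the injectivity of this transform and of multiplication by its coefficient $\Sigma_{12}$.
The last of these answers a question of the same authors. The isometric parametrization
is then extended to the Fock space and, in a modified form, to the Drury-Arveson space.
\end{abstract}

\maketitle

\section{Introduction}

By the Beurling-Lax theorem, the solutions of a homogeneous interpolation problem in a
Hardy space are the image of another Hardy space under an isometric multiplier. Ball,
Bolotnikov and ter Horst \cite{bbt2,bbt3} found a counterpart of this fact for de
Branges-Rovnyak spaces. In their general theorem, however, the multiplier is only shown to
be a partial isometry, unless a further hypothesis is placed on the data. The purpose of
this paper is to remove that hypothesis and to settle the injectivity questions raised
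along with it.

We begin with the setting. For Hilbert spaces $\cU$ and $\cY$, the {\em Schur class}
$\cS(\cU,\cY)$ consists of the holomorphic functions on the unit disk $\D$ whose values
are contractions in $\cL(\cU,\cY)$. The {\em de Branges-Rovnyak space} $\cH(K_S)$ of
$S\in\cS(\cU,\cY)$ is the Hilbert space with reproducing kernel
$$
K_S(z,\zeta)=\frac{I_\cY-S(z)S(\zeta)^*}{1-z\bar\zeta}.
$$
It is contractively contained in the Hardy space $H^2_\cY$. A {\em data set} is a tuple
\begin{equation}\label{data}
\{S,T,E,N,\bx\}
\end{equation}
with $S\in\cS(\cU,\cY)$, $T\in\cL(\cX)$, $E\in\cL(\cX,\cY)$, $N\in\cL(\cX,\cU)$ and
$\bx\in\cX$. For $z$ near the origin put
$$
F^S(z)=(E-S(z)N)(I-zT)^{-1}.
$$

\begin{defn}
The data set \eqref{data} is {\em weakly admissible} if, for every $x\in\cX$, the function
$F^S(\cdot)x$ extends to an element $M_{F^S}x$ of $\cH(K_S)$.
\end{defn}

In this case $M_{F^S}\colon\cX\to\cH(K_S)$ is bounded, by the closed graph theorem. We
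write $[*]$ for adjoints taken in the metric of $\cH(K_S)$ and set
$P=M_{F^S}^{[*]}M_{F^S}$. Weak admissibility is just what is needed to pose the following
problem.

\medskip
$\AP$: {\em Find all $f\in\cH(K_S)$ such that $M_{F^S}^{[*]}f=\bx$ and
$\|f\|_{\cH(K_S)}\le1$.}
\medskip

Operator-argument interpolation and boundary interpolation are special cases
\cite[Sections 6 and 8]{bbt3}. The data sets called {\em admissible} in \cite{bbt3} meet two
more requirements: the functions $E(I-zT)^{-1}x$ and $N(I-zT)^{-1}x$ are holomorphic on
$\D$, and $P$ satisfies the Stein equation
\begin{equation}\label{stein}
P-T^*PT=E^*E-N^*N.
\end{equation}
From such data one builds a Schur-class function
$\Sigma=\sbm{\Sigma_{11}&\Sigma_{12}\\ \Sigma_{21}&\Sigma_{22}}$ and its Redheffer transform
$\Red$, defined on a Schur class $\cS(\Delta,\Delta_*)$. There is at least one $\cE$ with
$S=\Red[\cE]$, and by \cite[Theorem 5.1]{bbt3} the solutions of $\AP$ have the form
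$\Gamma\wt\bx+Gh$ with $h\in\cH(K_\cE)$; the coefficients are recalled in Section
\ref{S:ext}. Under the condition
\begin{equation}\label{old}
\Big(\bigcap_{k\ge1}\Ran T^{*k}\Big)\cap\Ker T^*=\{0\},
\end{equation}
it is shown in \cite[Theorems 4.8 and 5.2]{bbt3} that $M_{\Sigma_{12}}$ is injective on the
space of holomorphic $\Delta_*$-valued functions, and hence that $\cE$ is unique and $M_G$
is isometric. The authors ask for a necessary and sufficient condition for the injectivity
of $M_{\Sigma_{12}}$, and they leave the discussion of determinacy open when \eqref{old}
fails. Condition \eqref{old} is still present in the later account
\cite[Theorem 2.2]{bbt4}, even for operator-argument problems with invertible $P$.

We prove the following three statements.
\begin{enumerate}
\item[(I)] {\em For every weakly admissible data set there is exactly one $\cE$ with
$S=\Red[\cE]$, and $M_G$ maps $\cH(K_\cE)$ isometrically onto $\Ker M_{F^S}^{[*]}$.}
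\item[(II)] {\em If \eqref{stein} holds, then $M_{\Sigma_{12}}$ is injective if and only if
no nonzero holomorphic $g\colon\D\to\overline{\Ran}\,P^\half$ satisfies
$(T^*-zI)P^\half g(z)\equiv0$.}
\item[(III)] {\em If \eqref{stein} holds, then $\Red$ is injective if and only if either
$\Delta=\{0\}$ or no nonzero $X\in\cL(\cX,H^2)$ satisfies $XT=M_zX$ and $X^*X\le P$.}
\end{enumerate}
The conditions in (II) and (III) are not equivalent, and both can fail for admissible data
(Example \ref{E:three}). Thus (I) cannot be reached by the route taken in \cite{bbt3}. We
obtain (III) from a criterion valid for an arbitrary isometric colligation, and so for the
general Abstract Interpolation Problem of Katsnelson, Kheifets and Yuditskii \cite{kky}.

Our method is that of extending colligations, due to Arov and Grossman \cite{ag} and to the
authors of \cite{kky}. The closest earlier result is Kheifets' observation
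\cite[Section 5.1]{kh} that the Parseval equality holds in the two-component de
Branges-Rovnyak space exactly when the corresponding minimal unitary extension is simple.
The proof of (I) is a one-sided, coisometric version of his argument; in the presence of
\eqref{stein}, the uniqueness of $\cE$ can also be extracted from his result. Frazho, ter
Horst and Kaashoek \cite{fhk} showed that, in relaxed commutant lifting, the parameters
leading to a given solution are indexed by a Schur class, and Theorem \ref{T:fiber} below
is a result of the same type. Statement (II) refines \cite[Lemma 4.7]{bbt3}, where the
criterion involves the colligation built from the data and not only $P$ and $T$.

Section \ref{S:ext} contains the material on colligations. Section \ref{S:fib} describes
the fibers of $\Red$ and proves (II) and (III). Statement (I) is proved in Section
\ref{S:param}; its proof uses only Section \ref{S:ext}. Section \ref{S:multi} treats the
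two multivariable settings of \cite{bbt4}.

Throughout, $M_F$ denotes multiplication by $F$ and $\pi_\cM$ the orthogonal projection
onto $\cM$. Hilbert spaces may be zero, so $\cS(\cU,\cY)$ is a single point exactly when
$\cU=\{0\}$ or $\cY=\{0\}$. Note also that $\cH(K_S)=\{0\}$ exactly when $S$ is a coisometric
constant. We use Douglas' lemma \cite{douglas} in the following form: $XX^*\le RR^*$ if and
only if $X=RW$ for a contraction $W$, and $W$ is unique if its range is required to lie in
$(\Ker R)^\perp$.

\section{Extensions of a partially defined colligation}\label{S:ext}

By a {\em colligation} we mean a contraction
$$
U=\begin{bmatrix}A_U&B_U\\C_U&D_U\end{bmatrix}\colon\cH\oplus\cU\to\cH\oplus\cY,
$$
and we call $\cH$ its {\em state space}. Its characteristic function and its observability
operator are
$$
\Theta_U(z)=D_U+zC_U(I-zA_U)^{-1}B_U,\qquad (\cO_Uh)(z)=C_U(I-zA_U)^{-1}h.
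$$
The space $\Ker\cO_U$ is the largest subspace that is invariant under $A_U$ and annihilated
by $C_U$. If it is zero, $U$ is {\em observable}. Directly from the definitions,
\begin{equation}\label{shift}
U(h,u)=(h',y)\quad\Longrightarrow\quad \cO_Uh+\Theta_Uu=y+z\,\cO_Uh'.
\end{equation}
Also, given $z\in\D$, $h\in\cH$ and $u\in\cU$, the system
\begin{equation}\label{system}
U(a,u)=(a',y),\qquad a=h+za'
\end{equation}
has a unique solution $(a,a',y)$, and $y=(\cO_Uh)(z)+\Theta_U(z)u$. The next theorem is
classical; see \cite{dbr}, \cite[Chapter 2]{adrs} or \cite[Section 2]{bb}.

\begin{thm}\label{T:dBR}
\begin{enumerate}
\item The characteristic function of a colligation $U$ is in the Schur class. If $U$ is
coisometric, then $\cO_U$ is a coisometry from $\cH$ onto $\cH(K_{\Theta_U})$.
\item Let $S\in\cS(\cU,\cY)$. For $(f,u)\in\cH(K_S)\oplus\cU$ there is a unique
$(f',y)\in\cH(K_S)\oplus\cY$ with $f+Su=y+zf'$. The map $U_S\colon(f,u)\mapsto(f',y)$ is a
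coisometric colligation with $\Theta_{U_S}=S$ and $\cO_{U_S}=I$.
\end{enumerate}
\end{thm}

If $U$ is coisometric and $\Theta_U=S$, then \eqref{shift} gives
\begin{equation}\label{inter}
(\cO_U\oplus I_\cY)U=U_S(\cO_U\oplus I_\cU).
\end{equation}
In particular, if $U$ is also observable, it is unitarily equivalent to $U_S$.

A {\em partial colligation} is a contraction $V\colon\cD_V\to\cX_0\oplus\cY$ defined on a
closed subspace $\cD_V$ of $\cX_0\oplus\cU$. The main example comes from operators
$T,E,N$ as in \eqref{data} and any $P\ge0$ satisfying the Stein inequality
\begin{equation}\label{ineq}
P-T^*PT\ge E^*E-N^*N.
\end{equation}
Here $\cX_0=\overline{\Ran}\,P^\half$, and $V$ is the continuous extension of
\begin{equation}\label{V}
V\colon(P^\half x,Nx)\mapsto(P^\half Tx,Ex)\qquad(x\in\cX).
\end{equation}
This $V$ is isometric exactly when \eqref{stein} holds.

For any partial colligation $V$ set
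$$
\Delta=(\cX_0\oplus\cU)\ominus\cD_V,\qquad D_*=(I-VV^*)^\half,\qquad
\Delta_*=\overline{\Ran}\,D_*\subset\cX_0\oplus\cY,
$$
and define $\bU(v,\delta_*)=(V\pi_{\cD_V}v+D_*\delta_*,\ \pi_\Delta v)$ for
$v\in\cX_0\oplus\cU$ and $\delta_*\in\Delta_*$. Then $\bU$ is a coisometry, which we write as
$$
\bU=\begin{bmatrix}A&B_1&B_2\\C_1&D_{11}&D_{12}\\C_2&D_{21}&0\end{bmatrix}\colon
\begin{bmatrix}\cX_0\\ \cU\\ \Delta_*\end{bmatrix}\to
\begin{bmatrix}\cX_0\\ \cY\\ \Delta\end{bmatrix}.
$$
Let $\Sigma=[\Sigma_{ij}]\in\cS(\cU\oplus\Delta_*,\cY\oplus\Delta)$ be its characteristic
function. Since $\Sigma_{22}(0)=0$, Schwarz's lemma allows us to define, for
$\cE\in\cS(\Delta,\Delta_*)$,
\begin{equation}\label{coef}
\begin{gathered}
G=\Sigma_{12}(I-\cE\Sigma_{22})^{-1},\qquad \Gamma=(C_1+G\cE C_2)(I-zA)^{-1},\\
\Red[\cE]=\Sigma_{11}+G\cE\Sigma_{21}.
\end{gathered}
\end{equation}
If $V$ is isometric, then $D_*$ is the projection onto $\Delta_*=(\Ran V)^\perp$, the
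operator $\bU$ is unitary, and these are the objects of \cite[Section 4]{bbt3}.

An {\em extension} of $V$ is a colligation $U$ with state space $\cX_0\oplus\cH'$ such that
$U|_{\cD_V}=V$. It is {\em minimal} if no nonzero subspace of $\cH'$ is invariant under $A_U$
and annihilated by $C_U$. Two extensions are {\em equivalent} if they are intertwined by a
unitary map of the state spaces which is the identity on $\cX_0$. For unitary extensions of
an isometry, the analogue of the following lemma is well known \cite[Section 4]{kh}.

\begin{lem}\label{L:ext}
The formula
\begin{equation}\label{UW}
U(v,h)=(V\pi_{\cD_V}v+D_*\delta_*,\ h'),\qquad (h',\delta_*)=W(h,\pi_\Delta v),
\end{equation}
where $v\in\cX_0\oplus\cU$ and $h\in\cH'$, is a bijection between the colligations
$W\colon\cH'\oplus\Delta\to\cH'\oplus\Delta_*$ and the extensions $U$ of $V$ with state space
$\cX_0\oplus\cH'$. Moreover:
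\begin{enumerate}
\item $U$ is coisometric if and only if $W$ is coisometric.
\item $U$ is minimal if and only if $W$ is observable.
\item With $\cE=\Theta_W$, we have $\Theta_U=\Red[\cE]$ and
$\cO_U(\xi,h)=\Gamma\xi+G\,\cO_Wh$.
\end{enumerate}
\end{lem}

\begin{proof}
An operator $U$ that agrees with $V$ on $\cD_V$ is determined by its restriction $X$ to
$\Delta\oplus\cH'$, and $I-UU^*=(D_*^2\oplus I_{\cH'})-XX^*$. By Douglas' lemma, $U$ is a
contraction if and only if $X=(D_*\oplus I)W$ for a unique contraction $W$ with values in
$\Delta_*\oplus\cH'$. Up to the order of the summands, this is \eqref{UW}. The identity
$I-UU^*=(D_*\oplus I)(I-WW^*)(D_*\oplus I)$ gives (1).

For $h\in\cH'$ we have $U(0,h)=(D_*C_Wh,A_Wh)$. The first entry consists of the
$\cX_0$-component of $A_Uh$ and of $C_Uh$, and $D_*$ is injective on $\Delta_*$. So a
subspace of $\cH'$ is $A_U$-invariant and annihilated by $C_U$ if and only if it is
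$A_W$-invariant and annihilated by $C_W$. This gives (2).

For (3), solve the system \eqref{system} for $U$:
$$
U((a,b),u)=((a',b'),y),\qquad (a,b)=(\xi,h)+z(a',b').
$$
Put $\delta=\pi_\Delta(a,u)$. By \eqref{UW} there is a $\delta_*$ with
$W(b,\delta)=(b',\delta_*)$ and $\bU(a,u,\delta_*)=(a',y,\delta)$. These are systems of the
form \eqref{system} for $W$ and $\bU$, so
$$
\delta_*=(\cO_Wh)(z)+\cE(z)\delta,\qquad
\begin{bmatrix}y\\ \delta\end{bmatrix}=\begin{bmatrix}C_1\\C_2\end{bmatrix}(I-zA)^{-1}\xi
+\Sigma(z)\begin{bmatrix}u\\ \delta_*\end{bmatrix}.
$$
Eliminating $\delta$ and $\delta_*$ gives
$y=\Gamma(z)\xi+G(z)(\cO_Wh)(z)+\Red[\cE](z)u$, which proves (3).
\end{proof}

Let $U[\cE]$ be the extension that corresponds to $W=U_\cE$. Its state space is
$\cX_0\oplus\cH(K_\cE)$. Two extensions are equivalent exactly when the corresponding $W$
are unitarily equivalent, so Theorem \ref{T:dBR} and Lemma \ref{L:ext} give the following.

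\begin{cor}\label{C:ext}
The map $\cE\mapsto U[\cE]$ is a bijection from $\cS(\Delta,\Delta_*)$ onto the equivalence
classes of minimal coisometric extensions of $V$. The characteristic function of $U[\cE]$ is
$S=\Red[\cE]$, and its observability operator is the coisometry
$$
\begin{bmatrix}M_\Gamma&M_G\end{bmatrix}\colon\cX_0\oplus\cH(K_\cE)\to\cH(K_S).
$$
\end{cor}

We call $(S,\Phi)$ a {\em solution pair} for $V$ if $S\in\cS(\cU,\cY)$ and
$\Phi\colon\cX_0\to\cH(K_S)$ is a contraction such that
\begin{equation}\label{pair}
\Phi\xi+Su=y+z\,\Phi\xi'\quad\text{whenever}\quad V(\xi,u)=(\xi',y).
\end{equation}
Equivalently, $U_S(\Phi\xi,u)=(\Phi\xi',y)$. By \eqref{shift}, $(\Red[\cE],M_\Gamma)$ is a
solution pair for every $\cE$.

When $V$ is given by \eqref{V}, condition \eqref{pair} says that the operator
$x\mapsto(\Phi P^\half x)(z)$, multiplied on the right by $I-zT$, equals $E-S(z)N$. That is,
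\begin{equation}\label{PhiF}
\Phi P^\half=M_{F^S}.
\end{equation}
In this case $\Phi$ is determined by $S$. The functions $S$ that occur in solution pairs are
those for which $M_{F^S}$ maps $\cX$ into $\cH(K_S)$ with $M_{F^S}^{[*]}M_{F^S}\le P$. As in
\cite{bbt3}, we call them the solutions of the problem $\APS$.

\section{Fibers of the Redheffer transform}\label{S:fib}

Fix a solution pair $(S,\Phi)$ for a partial colligation $V$. We wish to describe the set
$$
\mathfrak F(S,\Phi)=\{\cE\in\cS(\Delta,\Delta_*)\colon\ \Red[\cE]=S,\ M_\Gamma=\Phi\}.
$$
For $V$ as in \eqref{V}, this is the whole fiber of $\Red$ over $S$, by \eqref{PhiF}. Put
$$
D_\Phi=(I-\Phi^{[*]}\Phi)^\half,\qquad\cX_\Phi=\overline{\Ran}\,D_\Phi,\qquad\cU_S=\Ker U_S,
$$
and let $\Pi$ be the projection of $\cH(K_S)\oplus\cU$ onto $\cU_S$. Since $U_S$ is a
coisometry, $\|\Pi w\|^2=\|w\|^2-\|U_Sw\|^2$. Hence \eqref{pair} gives, whenever
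$V(\xi,u)=(\xi',y)$,
$$
\|D_\Phi\xi\|^2+\|\Pi(\Phi\xi,u)\|^2-\|D_\Phi\xi'\|^2=\|(\xi,u)\|^2-\|(\xi',y)\|^2\ge0.
$$
Therefore
\begin{equation}\label{res}
V_\Phi\colon(D_\Phi\xi,\ \Pi(\Phi\xi,u))\mapsto D_\Phi\xi'
\end{equation}
extends by continuity to a partial colligation, with $\cX_\Phi,\cU_S,\{0\}$ in the roles of
$\cX_0,\cU,\cY$. It is isometric if $V$ is. Let $\Delta^\Phi$ and $\Delta_*^\Phi$ be the spaces
$\Delta$ and $\Delta_*$ formed for $V_\Phi$.

\begin{thm}\label{T:fiber}
For every solution pair $(S,\Phi)$ there is a bijection $\omega\mapsto\cE$ from
$\cS(\Delta^\Phi,\Delta_*^\Phi)$ onto $\mathfrak F(S,\Phi)$ under which the kernel of
$M_G\colon\cH(K_\cE)\to\cH(K_S)$ is unitarily identified with $\cH(K_\omega)$. In particular:
\begin{enumerate}
\item $\mathfrak F(S,\Phi)$ is not empty, and it is a single point if and only if
$\Delta^\Phi=\{0\}$ or $\Delta_*^\Phi=\{0\}$.
\item $M_G$ is injective if and only if $\omega$ is a coisometric constant.
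\end{enumerate}
\end{thm}

\begin{proof}
Let $Z\colon\cK\oplus\cU_S\to\cK$ be a coisometric extension of $V_\Phi$. Define a colligation
$U^Z$ with state space $\cH(K_S)\oplus\cK$ by
\begin{equation}\label{UZ}
U^Z((f,k),u)=\big((f',\,Z(k,\Pi(f,u))),\,y\big),\qquad(f',y)=U_S(f,u).
\end{equation}
The map $w\mapsto(U_Sw,\Pi w)$ is unitary, so $U^Z$ is coisometric. Identify $\cX_0$ with its
image under the isometry $j\xi=(\Phi\xi,D_\Phi\xi)$. Then $U^Z$ extends $V$, by \eqref{pair}
and \eqref{res}. Since $(f',y)$ does not depend on $k$, we have $\Theta_{U^Z}=S$ and
$\cO_{U^Z}(f,k)=f$. Thus $\cO_{U^Z}j=\Phi$ and
\begin{equation}\label{kernel}
\Ker\cO_{U^Z}=\cK,\qquad A_{U^Z}|_\cK=A_Z,\qquad\cK\cap(j\cX_0)^\perp=\cK\ominus\cX_\Phi.
\end{equation}
Every invariant subspace annihilated by $C_{U^Z}$ lies in $\cK$. So \eqref{kernel} shows that
$U^Z$ is minimal if and only if $Z$ is minimal.

If $\tau$ is an equivalence of $Z_1$ with $Z_2$, then $I\oplus\tau$ is an equivalence of
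$U^{Z_1}$ with $U^{Z_2}$. Conversely, an equivalence of $U^{Z_1}$ with $U^{Z_2}$ intertwines
their observability operators, so it has the form $I\oplus\tau$. It fixes $j\cX_0$, so $\tau$
is the identity on $\cX_\Phi$. As $\Pi$ maps onto $\cU_S$, formula \eqref{UZ} shows that $\tau$
intertwines $Z_1$ and $Z_2$.

Next let $U$ be any coisometric extension of $V$ with $\Theta_U=S$ and
$\cO_U|_{\cX_0}=\Phi$. Put $\cK=\Ker\cO_U$, and identify $\cK^\perp$ with $\cH(K_S)$ by means of
$\cO_U$. By \eqref{inter},
$$
U((f,k),u)=\big((f',X(f,k,u)),\,y\big),\qquad(f',y)=U_S(f,u),
$$
for some operator $X$ with values in $\cK$. The equality $UU^*=I$ says that $XX^*=I$ and that
$X$ vanishes on $\Ran U_S^*=\cU_S^\perp$. Hence $X(f,k,u)=Z(k,\Pi(f,u))$ for a coisometry $Z$.
For $\xi\in\cX_0$ we have $\|\pi_\cK\xi\|^2=\|\xi\|^2-\|\Phi\xi\|^2=\|D_\Phi\xi\|^2$. We may
therefore identify $\pi_\cK\xi$ with $D_\Phi\xi$, so that $\cX_\Phi\subset\cK$. The equality
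$U|_{\cD_V}=V$ now shows that $Z$ extends $V_\Phi$. Thus $U$ is equivalent to $U^Z$.

So $Z\mapsto U^Z$ is a bijection from the classes of minimal coisometric extensions of
$V_\Phi$ onto the classes of minimal coisometric extensions $U$ of $V$ with $\Theta_U=S$ and
$\cO_U|_{\cX_0}=\Phi$. By Corollary \ref{C:ext}, the former are indexed by
$\cS(\Delta^\Phi,\Delta_*^\Phi)$ and the latter by $\mathfrak F(S,\Phi)$. Finally,
$\Ker M_G=\Ker\cO_{U[\cE]}\cap\cX_0^\perp$. By \eqref{kernel}, the equivalence of $U[\cE]$ with
$U^Z$ carries this space onto $\cK\ominus\cX_\Phi=\cH(K_\omega)$.
\end{proof}

\subsection{Injectivity of $M_{\Sigma_{12}}$, $M_G$ and $\Red$}

In this subsection $V$ is isometric, and $M_{\Sigma_{12}}$ acts on the space of all
holomorphic functions from $\D$ to $\Delta_*$. For $z\in\D$ let
$$
\cL_z=\{g\in\cX_0\colon\ \langle g,\xi'\rangle=z\langle g,\xi\rangle
\text{ whenever }V(\xi,u)=(\xi',y)\}.
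$$

\begin{thm}\label{T:S12}
For each $z\in\D$, the operator $(I-zA)^{-1}B_2$ maps $\Ker\Sigma_{12}(z)$ bijectively onto
$\cL_z$, with inverse $B_2^*$. Hence $M_{\Sigma_{12}}$ is injective if and only if no nonzero
holomorphic $g\colon\D\to\cX_0$ satisfies $g(z)\in\cL_z$ for all $z\in\D$.
\end{thm}

\begin{proof}
For $g\in\cX_0$ and $\delta_*\in\Delta_*$ consider the equation
\begin{equation}\label{eig}
(g,0)=zV\pi_{\cD_V}(g,0)+\delta_*.
\end{equation}
In terms of the entries of $\bU$ it reads $g=zAg+B_2\delta_*$ and $0=zC_1g+D_{12}\delta_*$.
So it is equivalent to $g=(I-zA)^{-1}B_2\delta_*$ together with $\Sigma_{12}(z)\delta_*=0$. On
the other hand, $\cX_0\oplus\cY=\Ran V\oplus\Delta_*$. So \eqref{eig} is also equivalent to
$\delta_*=\pi_{\Delta_*}(g,0)=B_2^*g$ together with $V^*(g,0)=z\pi_{\cD_V}(g,0)$. The last
equality means that $g\in\cL_z$. This proves the first assertion. The second follows because
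both maps preserve holomorphy in $z$.
\end{proof}

The other two injectivity questions are governed by operators into the scalar Hardy space.

\begin{defn}
An operator $Y\in\cL(\cX_0,H^2)$ is a {\em forward intertwiner} for $V$ if $Y\xi'=zY\xi$
whenever $V(\xi,u)=(\xi',y)$. It is a {\em backward intertwiner} if $Y\xi=zY\xi'$ whenever
$V(\xi,u)=(\xi',y)$.
\end{defn}

A nonzero forward intertwiner can be divided by the largest power of $z$ that divides all
functions in its range. This does not change the norms $\|Y\xi\|$, and afterwards
$Y^*1\ne0$. Since $\langle\xi',Y^*1\rangle=(Y\xi')(0)=0$, we then have
\begin{equation}\label{norm}
0\ne(Y^*1,0)\in\Delta_*.
\end{equation}

\begin{lem}\label{L:wander}
Let $(S,\Phi)$ be a solution pair. Then $\Delta_*^\Phi\ne\{0\}$ if and only if there is a nonzero
forward intertwiner $Y$ with $\|Y\xi\|\le\|D_\Phi\xi\|$ for all $\xi\in\cX_0$.
\end{lem}

\begin{proof}
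Let $e$ be a unit vector in $\Delta_*^\Phi=\cX_\Phi\ominus\Ran V_\Phi$, and let
$L=\pi_{\cX_\Phi}V_\Phi^*$. Then $L$ is a contraction on $\cX_\Phi$ with $Le=0$, and
$LD_\Phi\xi'=D_\Phi\xi$ whenever $V(\xi,u)=(\xi',y)$. Put
$$
(Y\xi)(z)=\sum_{n\ge0}\langle L^nD_\Phi\xi,e\rangle z^n .
$$
From $Le=0$ we get $|\langle k,e\rangle|^2\le\|k\|^2-\|Lk\|^2$ for all $k\in\cX_\Phi$. Summing
over $k=L^nD_\Phi\xi$ gives $\|Y\xi\|\le\|D_\Phi\xi\|$. Moreover,
$Y\xi'=\langle D_\Phi\xi',e\rangle+zY\xi=zY\xi$. Finally, $Y\ne0$ because $D_\Phi$ has dense range
in $\cX_\Phi$.

Conversely, let $Y$ be given, normalized so that $Y^*1\ne0$. Write $Y=\widehat YD_\Phi$ with
$\widehat Y\in\cL(\cX_\Phi,H^2)$. Then $e=\widehat Y^*1$ is nonzero, and
$\langle D_\Phi\xi',e\rangle=(Y\xi')(0)=0$. Thus $e\in\Delta_*^\Phi$.
\end{proof}

\begin{thm}\label{T:inj}
Let $V$ be an isometric partial colligation.
\begin{enumerate}
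\item $M_G$ is injective on $\cH(K_\cE)$ for every $\cE\in\cS(\Delta,\Delta_*)$ if and only if $V$
has no nonzero forward intertwiner.
\item Suppose that $\Delta$ and $\Delta_*$ are nonzero. Then $\Red$ is injective if and only if
$V$ has no nonzero forward intertwiner and no nonzero backward intertwiner.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that there is no nonzero forward intertwiner. By Lemma \ref{L:wander},
$\Delta_*^\Phi=\{0\}$ for every solution pair. By Theorem \ref{T:fiber}, every $M_G$ is then
injective and every set $\mathfrak F(S,\Phi)$ is a single point. Assume also that there is no
nonzero backward intertwiner, and let $(S,\Phi_1)$ and $(S,\Phi_2)$ be solution pairs with the
same $S$. By \eqref{pair}, the map
$\xi\mapsto\langle((\Phi_1-\Phi_2)\xi)(\cdot),y_0\rangle_\cY$ is a backward intertwiner for each
$y_0\in\cY$. So $\Phi_1=\Phi_2$, and $\Red$ is injective. This proves both ``if'' statements.

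Now let $Y$ be a forward intertwiner with $\|Y\|<1$ and $Y^*1\ne0$. The operator
$R=(I-Y^*Y)^\half$ is invertible. Since $\|Y\xi'\|=\|Y\xi\|$ whenever $V(\xi,u)=(\xi',y)$, the
formula
$$
\wt V(R\xi,u)=(R\xi',y)
$$
defines an isometric partial colligation on $\wt\cD=(R\oplus I)\cD_V$. Take any solution pair
$(S,\wt\Phi)$ for $\wt V$ and put $\Phi=\wt\Phi R$. Then $(S,\Phi)$ is a solution pair for $V$, and
$$
\|D_\Phi\xi\|^2\ge\|\xi\|^2-\|R\xi\|^2=\|Y\xi\|^2.
$$
So $\Delta_*^\Phi\ne\{0\}$ by Lemma \ref{L:wander}. For $\omega=0$, Theorem \ref{T:fiber} gives an
$\cE$ such that $M_G$ has a nonzero kernel. This completes the proof of (1).

Keep this $Y$ and let $0\ne\delta\in\Delta$. Choose $c>0$ so that
$\wt\delta=c(R^{-1}\oplus I)\delta$ is a unit vector, and note that $\wt\delta\perp\wt\cD$. For
$t=0,1$ define a colligation with state space $\cX_0\oplus H^2$ by
$$
U_t(v,k)=\big(\wt V\pi_{\wt\cD}v,\ zk+t\langle v,\wt\delta\rangle1\big)
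\qquad(v\in\cX_0\oplus\cU,\ k\in H^2).
$$
It is a contraction because $zk\perp1$ and $\wt\delta\perp\wt\cD$. It extends $V$ once $\cX_0$ is
identified with its image under the isometry $j\xi=(R\xi,Y\xi)$. The first entry of $U_t(v,k)$
depends on neither $k$ nor $t$, so $\Theta_{U_0}=\Theta_{U_1}$. Lemma \ref{L:ext} provides
$\cE_0,\cE_1\in\cS(\Delta,\Delta_*)$ such that
$$
\Red[\cE_t]=\Theta_{U_t},\qquad
\cE_t(0)=\pi_{\Delta_*}(j^*\oplus I_\cY)U_t(j\oplus I_\cU)|_\Delta.
$$
By \eqref{norm},
$$
(\cE_1(0)-\cE_0(0))\delta=\langle(R\oplus I)\delta,\wt\delta\rangle\,(Y^*1,0)
=c\|\delta\|^2(Y^*1,0)\ne0.
$$
Thus $\Red$ is not injective.

Finally, a backward intertwiner for $V$ is a forward intertwiner for the partial colligation
$V^{-1}\colon\Ran V\to\cX_0\oplus\cU$. Passing from $V$ to $V^{-1}$ interchanges $\Delta$ and
$\Delta_*$ and replaces $\bU$ by $\bU^*$. Hence it replaces $\Sigma$ by $\Sigma^\sharp$, where
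$F^\sharp(z)=F(\bar z)^*$. Since
${\boldsymbol{\mathcal R}}_{\Sigma^\sharp}[\cE^\sharp]=\Red[\cE]^\sharp$, the case just treated shows
that $\Red$ is again not injective.
\end{proof}

We now specialize to \eqref{V}. The resulting conditions in (1) and (2) involve neither $E$
nor $N$.

\begin{cor}\label{C:inj}
Let $P\ge0$ satisfy the Stein equation \eqref{stein}, and let $V$ be given by \eqref{V}.
\begin{enumerate}
\item $M_{\Sigma_{12}}$ is injective if and only if
\begin{equation}\label{svep}
g\colon\D\to\cX_0\text{ holomorphic},\quad(T^*-zI)P^\half g(z)\equiv0
\quad\Longrightarrow\quad g=0.
\end{equation}
\item $M_G$ is injective for every $\cE$ if and only if
\begin{equation}\label{noshift}
X\in\cL(\cX,H^2),\quad XT=M_zX,\quad X^*X\le P\quad\Longrightarrow\quad X=0.
\end{equation}
\item $\Red$ is injective if and only if $\Delta=\{0\}$ or \eqref{noshift} holds.
\end{enumerate}
\end{cor}

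\begin{proof}
Here $\cL_z=\cX_0\cap\Ker\big((T^*-zI)P^\half\big)$, so (1) follows from Theorem \ref{T:S12}. The
formula $X=YP^\half$ identifies the contractive forward intertwiners with the operators $X$ in
\eqref{noshift}, which gives (2). A backward intertwiner satisfies
$YP^\half x=z^nYP^\half T^nx$ for all $n$, and is therefore zero. If $\Delta_*=\{0\}$, then $\Red$
is injective, and \eqref{noshift} holds by \eqref{norm}. So (3) follows from Theorem
\ref{T:inj}.
\end{proof}

Condition \eqref{old} implies \eqref{svep}: the first nonzero Taylor coefficient of
$P^\half g$ would lie in $\Ker T^*$ and in the range of every $T^{*k}$. In turn \eqref{svep}
implies \eqref{noshift}, by \eqref{coef} and Corollary \ref{C:inj}. Neither implication can be
reversed.

\begin{ex}\label{E:three}
Let $T\in\cL(\cX)$ have spectral radius at most one, with $\cX\ne\{0\}$. Take $\cU=\cY=\cX$,
$S(z)=zI$, $E=I$ and $N=T$. Then $\cH(K_S)$ is the space $\cX$ of constants, $F^S=I$ and $P=I$.
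This data set is admissible in the sense of \cite{bbt3}, and
$\Delta=\{(-T^*u,u)\colon u\in\cX\}\ne\{0\}$.
\begin{enumerate}
\item Let $T=\half M_z$ on $H^2$. Then \eqref{old} fails, since $T^*$ is onto and not injective.
But \eqref{svep} holds, since $T^*$ has no eigenvalues in the annulus $\half<|z|<1$.
\item Let $T=M_z$ on the Bergman space. The functions $g(z)(w)=(1-zw)^{-2}$ violate
\eqref{svep}. But $T^n\to0$ strongly, so $XT=M_zX$ forces $\|Xx\|=\|XT^nx\|\to0$. Thus $\Red$ and
all the $M_G$ are injective, while $M_{\Sigma_{12}}$ is not.
\item Let $T=M_z$ on $H^2$. Then $X=I$ violates \eqref{noshift}, so neither $M_{\Sigma_{12}}$ nor
$\Red$ is injective.
\end{enumerate}
The same family shows that, for $T$ of spectral radius at most one, \eqref{svep} and
\eqref{noshift} with $P=I$ are the weakest conditions on $T$ alone that guarantee the injectivity
of $M_{\Sigma_{12}}$ and of $\Red$, respectively.
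\end{ex}

\section{Description of all solutions of the problem $\AP$}\label{S:param}

We return to a weakly admissible data set \eqref{data}, with $P=M_{F^S}^{[*]}M_{F^S}$. The
definition of $F^S$ gives $M_{F^S}x+SNx=Ex+zM_{F^S}Tx$, that is,
\begin{equation}\label{USF}
U_S(M_{F^S}x,Nx)=(M_{F^S}Tx,Ex)\qquad(x\in\cX).
\end{equation}
Since $U_S$ is a contraction, the Stein inequality \eqref{ineq} holds automatically. So $V$ is
defined by \eqref{V}, and the constructions of Section \ref{S:ext} apply. The following is our
main result.

\begin{thm}\label{T:main}
Let $\{S,T,E,N,\bx\}$ be a weakly admissible data set. Then:
\begin{enumerate}
\item There is exactly one $\cE\in\cS(\Delta,\Delta_*)$ such that $S=\Red[\cE]$.
\item With $G$ and $\Gamma$ as in \eqref{coef}, we have $M_\Gamma P^\half=M_{F^S}$, and the operator
$$
\begin{bmatrix}M_\Gamma&M_G\end{bmatrix}\colon\cX_0\oplus\cH(K_\cE)\to\cH(K_S)
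$$
is unitary.
\item The problem $\AP$ is solvable if and only if $P\ge\bx\bx^*$. In this case let $\wt\bx$ be
the vector in $\cX_0$ with $\bx=P^\half\wt\bx$. Then
$$
f=\Gamma\wt\bx+Gh
$$
is a bijection from $\{h\in\cH(K_\cE)\colon\|h\|^2_{\cH(K_\cE)}\le1-\|\wt\bx\|^2\}$ onto the
solution set, and
$$
\|f\|^2_{\cH(K_S)}=\|\wt\bx\|^2+\|h\|^2_{\cH(K_\cE)}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi\colon\cX_0\to\cH(K_S)$ be the isometry with $\Phi P^\half=M_{F^S}$, and identify $\cX_0$
with $\Ran\Phi$. By \eqref{USF}, $U_S$ is a coisometric extension of $V$. It is observable, hence
minimal. By Corollary \ref{C:ext}, $S=\Red[\cE]$ for some $\cE$.

Now let $\cE$ be any parameter with $S=\Red[\cE]$, and let
$\cO=\begin{bmatrix}M_\Gamma&M_G\end{bmatrix}$ be the observability operator of $U[\cE]$. By
\eqref{PhiF}, $M_\Gamma=\Phi$. So the coisometry $\cO$ is isometric on $\cX_0$, which forces
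$\Ker\cO\perp\cX_0$. But $\Ker\cO$ is invariant under $A_{U[\cE]}$ and annihilated by
$C_{U[\cE]}$, and $U[\cE]$ is minimal. Hence $\Ker\cO=\{0\}$, and $\cO$ is unitary. By
\eqref{inter}, $\cO$ is an equivalence between the extensions $U[\cE]$ and $U_S$. So the class of
$U[\cE]$ does not depend on the choice of $\cE$, and $\cE$ is unique by Corollary \ref{C:ext}. This
proves (1) and (2).

By (2), each $f\in\cH(K_S)$ can be written uniquely as $f=\Gamma\xi+Gh$, and then
$$
\|f\|^2=\|\xi\|^2+\|h\|^2,\qquad M_{F^S}^{[*]}f=P^\half M_\Gamma^{[*]}f=P^\half\xi.
$$
By Douglas' lemma, $\bx=P^\half\xi$ for some $\xi\in\cX_0$ with $\|\xi\|\le1$ if and only if
$P\ge\bx\bx^*$. This proves (3).
\end{proof}

The proof also yields a formula for the parameter. Let $\cM=\Ker M_{F^S}^{[*]}$, and regard
$\pi_\cM U_S$ as an operator on $\cH(K_S)\oplus\cU$. Reading off $W$ from \eqref{UW} with $U=U_S$
gives
$$
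D_*\cE(z)=(\Phi^{[*]}\oplus I_\cY)\,U_S\,(I-z\pi_\cM U_S)^{-1}(\Phi\oplus I_\cU)|_\Delta .
$$

The next corollary shows that the description of the determinate cases at the end of
\cite[Section 5]{bbt3} is valid with no assumption on $T$.

\begin{cor}
Let the data set be weakly admissible, and let $\cE$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item $S$ is the only solution of the associated problem $\APS$ if and only if $\Delta=\{0\}$ or
$\Delta_*=\{0\}$.
\item For $\bx\in\Ran P^\half$, the equation $M_{F^S}^{[*]}f=\bx$ has only one solution in
$\cH(K_S)$ if and only if $\cE$ is a coisometric constant.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{T:fiber}, the solution set of $\APS$ is the range of $\Red$. The fiber over $S$ is
a single point. So this range is $\{S\}$ exactly when $\cS(\Delta,\Delta_*)$ is a single point,
which gives (1). Statement (2) holds because $\Ker M_{F^S}^{[*]}$ is isometric to $\cH(K_\cE)$.
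\end{proof}

\begin{ex}
Dropping the Stein equation admits new problems. Let $S\ne0$ be a scalar Schur function that is
not an extreme point of the unit ball of $H^\infty$, so that $S\in\cH(K_S)$ \cite[Chapter IV]{sar}.
Take $\cX=\C$, $T=E=0$ and $N=-1$. Then $F^S=S$, and the interpolation condition is
$\langle f,S\rangle_{\cH(K_S)}=\bx$. Theorem \ref{T:main} applies, although \eqref{stein} would
read $\|S\|^2_{\cH(K_S)}=-1$.
\end{ex}

\section{Interpolation in several variables}\label{S:multi}

Operator-argument problems in de Branges-Rovnyak spaces over the Fock space and over the
Drury-Arveson space are studied in \cite{bbt4}. We now carry Theorem \ref{T:main} to both
settings.

In this section a colligation is a contraction $U\colon\cH\oplus\cU\to\cH^d\oplus\cY$, with entries
$A_j,B_j$ $(1\le j\le d)$, $C$ and $D$, and a partial colligation takes values in
$\cX_0^d\oplus\cY$. In all formulas, $zA$ and $zB$ are replaced by $\sum z_jA_j$ and $\sum z_jB_j$.
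Thus
$$
\cO_U=C\Big(I-\sum z_jA_j\Big)^{-1},\qquad\Theta_U=D+\cO_U\sum z_jB_j .
$$
Invariance means invariance under every $A_j$. In \eqref{system} we read $a=h+\sum z_ja_j'$, and
\eqref{shift} becomes $\cO_Uh+\Theta_Uu=y+\sum(\cO_Uh_j')z_j$. The data now include operators
$T_1,\dots,T_d\in\cL(\cX)$, and
$$
F^S=(E-SN)\Big(I-\sum z_jT_j\Big)^{-1}.
$$
Weak admissibility, the operator $P$ and the problem $\AP$ are defined as before. If
\begin{equation}\label{ineqd}
P-\sum T_j^*PT_j\ge E^*E-N^*N,
\end{equation}
then $V(P^\half x,Nx)=\big((P^\half T_jx)_{j=1}^d,Ex\big)$ defines a partial colligation. From it we
obtain $\Sigma$, $\Red$, $G$ and $\Gamma$ as in Section \ref{S:ext}.

\subsection{The Fock space}
Let $z_1,\dots,z_d$ be noncommuting indeterminates. The Schur class consists of the formal power
series $S$ for which $M_S\colon f\mapsto Sf$ is a contraction between the Fock spaces of square
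summable series. The space $\cH(K_S)$ is the range of $(I-M_SM_S^*)^\half$ with the lifted norm. By
\cite{bbf1}, Theorem \ref{T:dBR} holds in this setting, with $U_S$ defined by
$f+Su=y+\sum f_j'z_j$.

\begin{thm}
For every weakly admissible data set over the Fock space, \eqref{ineqd} holds, and so do all three
statements of Theorem \ref{T:main}.
\end{thm}

\begin{proof}
The proof of Lemma \ref{L:ext} applies with $(\cH')^d$ in the target spaces. In part (3), the
system \eqref{system} is solved in formal power series, and $I-\cE\Sigma_{22}$ is invertible because
$\Sigma_{22}$ has no constant term. Together with Theorem \ref{T:dBR} this gives \eqref{inter} and
Corollary \ref{C:ext}. The identity $F^S(I-\sum z_jT_j)=E-SN$ means that
$$
U_S(M_{F^S}x,Nx)=\big((M_{F^S}T_jx)_{j=1}^d,Ex\big),
$$
which is \eqref{USF} and implies \eqref{ineqd}. If $S=\Red[\cE]$, then \eqref{shift} applied to
$U[\cE]$ gives $\Gamma P^\half(I-\sum z_jT_j)=E-SN$, which is \eqref{PhiF} for $M_\Gamma$. The proof of
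Theorem \ref{T:main} used nothing else.
\end{proof}

This covers every operator-argument problem of \cite[Section 3]{bbt4}, whether or not $P$ is
invertible.

\subsection{The Drury-Arveson space}
Now let $z$ range over the unit ball of $\C^d$. The Schur class $\cS_d(\cU,\cY)$ consists of the
functions $S$ for which the kernel
$$
K_S(z,\zeta)=\frac{I-S(z)S(\zeta)^*}{1-\langle z,\zeta\rangle}
$$
is positive. Part (1) of Theorem \ref{T:dBR} remains true \cite{bbf2}, and Lemma \ref{L:ext} holds
with the same proof.

Theorem \ref{T:main} itself fails here. Take $d=2$, $\cU=\{0\}$, $\cX=\cY=\C$, $T_1=T_2=0$ and $E=1$.
Then $\Delta=\{0\}$ and $\Delta_*=\C^2$, so $\cH(K_\cE)$ is the $\C^2$-valued Drury-Arveson space.
The multiplier $G=\begin{bmatrix}z_1&z_2\end{bmatrix}$ annihilates $(z_2,-z_1)$. Nevertheless, the
isometry can be restored by adding columns to $\cE$. In the next theorem \eqref{ineqd} is a
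hypothesis, and no uniqueness is claimed.

\begin{thm}
Let a weakly admissible data set with $S\in\cS_d(\cU,\cY)$ satisfy \eqref{ineqd}. Then there are a
Hilbert space $\cU'$ and a function
$\wt\cE=\begin{bmatrix}\cE&\cE'\end{bmatrix}\in\cS_d(\Delta\oplus\cU',\Delta_*)$ such that
$S=\Red[\cE]$, and statements {\rm(2)} and {\rm(3)} of Theorem \ref{T:main} hold with
$\cH(K_{\wt\cE})$ in place of $\cH(K_\cE)$.
\end{thm}

\begin{proof}
Identify $\cX_0$ with the closure of $\Ran M_{F^S}$, as before. By the definition of $K_S$, the formula
$$
V'\colon\big((\bar\zeta_jK_S(\cdot,\zeta)y_0)_{j=1}^d,\ y_0\big)\mapsto
\big(K_S(\cdot,\zeta)y_0,\ S(\zeta)^*y_0\big)
$$
defines an isometry from a closed subspace $\cD'$ of $\cH(K_S)^d\oplus\cY$ into $\cH(K_S)\oplus\cU$.
The identity
$$
\sum\zeta_j(M_{F^S}T_jx)(\zeta)+Ex=(M_{F^S}x)(\zeta)+S(\zeta)Nx
$$
shows that $\langle Vv,w\rangle=\langle v,V'w\rangle$ for $v\in\cD_V$ and $w\in\cD'$. Parrott's theorem
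\cite{parrott} says that two contractions related in this way admit a contraction $U$ with
$U|_{\cD_V}=V$ and $U^*|_{\cD'}=V'$. Thus $U$ is an extension of $V$ with state space $\cH(K_S)$.

The equality $U^*|_{\cD'}=V'$ means that $U(f,u)=(f',y)$ implies
$$
f(\zeta)+S(\zeta)u=y+\sum\zeta_jf_j'(\zeta).
$$
Taking $u=0$ gives $\cO_U=I$, and then taking $f=0$ gives $\Theta_U=S$. Let $W$ be the colligation that
corresponds to $U$ in Lemma \ref{L:ext}. Its state space is $\cM=\Ker M_{F^S}^{[*]}$. With
$\cE=\Theta_W$ we obtain
$$
S=\Red[\cE],\qquad M_\Gamma P^\half=M_{F^S},\qquad G\,\cO_Wf=f\quad(f\in\cM).
$$
In particular, $\cO_W$ is injective. The colligation
$\wt W=\begin{bmatrix}W&(I-WW^*)^\half\end{bmatrix}$, with additional input space
$\cU'=\cM^d\oplus\Delta_*$, is coisometric. It has the same observability operator as $W$, and its
characteristic function has the form $\wt\cE=\begin{bmatrix}\cE&\cE'\end{bmatrix}$. By Theorem
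\ref{T:dBR}(1), $\cO_W$ is a unitary map of $\cM$ onto $\cH(K_{\wt\cE})$, and its inverse is $M_G$. This
proves (2), and (3) follows from (2) as before.
\end{proof}

\end{document}
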